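\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Leb}{Leb}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\eu}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2.}\ }

\title[Null-controllability of weakly dissipative equations]{Elementary proofs of the thickness conditions for the null-controllability of weakly dissipative equations}
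\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alphonse and Koenig found a sufficient condition and a necessary condition for the null-controllability of $\partial_tf+\rho(|D_x|)f=\mathbf 1_\omega u$ on $\R^n$. Both are lower bounds on the density of $\omega$ in small balls. We give short, self-contained proofs of the two theorems. For the sufficient condition, Kovrijkine's inequality is replaced by a second-order Taylor expansion at a maximum point, and the Lebeau--Robbiano iteration by one integration in time. For the necessary condition, the saddle point method is replaced by integration by parts against the polynomial $(1-|\eta|^2)^N$. This second argument needs fewer hypotheses and gives a stronger bound: for the fractional heat equation of order $s\in(0,1)$, it lowers the exponent $2s/(1-s)$ to $s/(1-s)$.
\end{abstract}

\maketitle

\section{Introduction}

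\subsection{Motivation}
This note is about the control system
\begin{equation}\label{eq-gen}\tag{$E_\rho$}
\begin{cases}
\partial_tf(t,x)+\rho(|D_x|)f(t,x)=\mathbf 1_\omega u(t,x),\quad t>0,\ x\in\R^n,\\
f(0,\cdot)=f_0\in L^2(\R^n).
\end{cases}
\end{equation}
Throughout, $\omega\subset\R^n$ and $\rho\colon\R_+=[0,+\infty)\to\C$ are measurable and $\inf_{\R_+}\Re\rho>-\infty$. The operator $\rho(|D_x|)$ multiplies the Fourier transform by $\rho(|\xi|)$.

\begin{definition}
We call \eqref{eq-gen} \emph{null-controllable} from $\omega$ in time $T>0$ if each $f_0\in L^2(\R^n)$ admits some $u\in L^2((0,T)\times\omega)$ for which the mild solution vanishes at time $T$.
\end{definition}

Whether this happens depends on how much of each ball is occupied by $\omega$. We write $\Leb$ for Lebesgue measure.

\begin{definition}
For numbers $\gamma\in(0,1]$ and $r>0$, we call $\omega$ \emph{$(\gamma,r)$-thick} if
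\[
\Leb(\omega\cap B(x,r))\geq\gamma\Leb(B(x,r))\quad\text{for all }x\in\R^n.
\]
For a function $\gamma\colon(0,r_0]\to(0,1]$, we call $\omega$ \emph{$\gamma$-thick} if it is $(\gamma(r),r)$-thick for each $r\in(0,r_0]$.
\end{definition}

For the heat equation, null-controllability is equivalent to thickness at a single scale \cite{EV,WWZZ}. A single scale is still enough for $\rho(\xi)=\xi^s$ with $s>1$ (see \cite{NTTV}). For $s<1$, Koenig \cite{Ko} showed that null-controllability fails as soon as $\omega$ misses a ball, and Lissy \cite{L} treated the case $s=1$ on the line. Alphonse and Koenig \cite{AK} then showed that thickness at all small scales is the relevant notion when the dissipation is weak. Their main result consists of a sufficient condition and a necessary condition of this type.

The proofs in \cite{AK}, which are the only ones we know of, rest on three substantial results: Kovrijkine's quantitative Logvinenko--Sereda theorem \cite{Kov}, the abstract Lebeau--Robbiano theorem of Beauchard and Pravda-Starov \cite{BPS}, and the asymptotics of coherent states obtained in \cite{Ko} by a perturbed saddle point method. Our purpose is to prove both conditions without any of the three. Besides the duality between controllability and observability, we use only basic Fourier analysis, Cauchy's inequalities and Harnack's inequality in a disc.

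\subsection{Main results}
The sufficient condition is \cite[Theorem 4]{AK}.

\begin{theorem}\label{thm-suff}
Suppose that $\Re\rho$ is continuous, non-negative, and tends to $+\infty$ at $+\infty$. Given $r_0,c_1>0$ and $c_0,\alpha\in(0,1)$, put
\[
\gamma_\rho(r)=c_0\exp\big(-c_1(\Re\rho(1/r))^\alpha\big),\qquad 0<r\le r_0.
\]
If $\omega$ is $\gamma_\rho$-thick, then \eqref{eq-gen} is null-controllable from $\omega$ in every time $T>0$.
\end{theorem}

The necessary condition \cite[Theorem 5]{AK} is contained in part (b) of the next theorem. Our argument gives the stronger part (a) first.

\begin{theorem}\label{thm-nec}
Let $K>0$ and $\Cc=\{\xi\in\C:\Re\xi>K,\ |\Im\xi|<K^{-1}\Re\xi\}$. Suppose that $\rho$ is defined on $\Cc\cup\R_+$ and that
\begin{itemize}
\item[(H1)] on $\Cc$, the function $\rho$ is holomorphic and $\Re\rho\geq0$;
\item[(H2)] $\Re\rho(R)/\ln R\to+\infty$ as $R\to+\infty$ along the real axis.
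\end{itemize}
Suppose that \eqref{eq-gen} is null-controllable from $\omega$ in time $T>0$, and let $\epsilon>0$.
\begin{itemize}
\item[(a)] There are $L,R_0>0$ such that, for all $R\geq R_0$ and $x\in\R^n$,
\begin{equation}\label{eq-a}
\Leb\Big(\omega\cap B\Big(x,\frac{L\Re\rho(R)}R\Big)\Big)\geq\exp\big(-2(T+\epsilon)\Re\rho(R)\big).
\end{equation}
\item[(b)] Let $\lambda>0$ be arbitrary and $c=1/\Leb(B(0,1))$. Let $h_r>0$ tend to $0$ with $r$ and satisfy
\begin{equation}\label{eq-tech}
\sqrt{h_r(2T+\epsilon)\Re\rho(\lambda/h_r)}\le r
\end{equation}
for small $r$. Then, for all sufficiently small $r>0$ and all $x\in\R^n$,
\begin{equation}\label{eq-b}
\frac{\Leb(\omega\cap B(x,r))}{\Leb(B(x,r))}\geq cr^{-n}\exp\big(-2(T+\epsilon)\Re\rho(\lambda/h_r)\big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Part (b) differs from the statement in \cite{AK} in two ways.
\begin{itemize}
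\item The hypotheses in \cite{AK} are that, on $\Cc$, the function $\rho$ is holomorphic, $|\Im\rho|\le C\Re\rho$, $\ln\xi=o(\Re\rho(\xi))$ and $\rho(\xi)=o(\xi)$. The first three imply (H1) and (H2). We do not use the last one, whose role is to make the radius in \eqref{eq-a} tend to $0$.
\item The condition $h_r\to0$ is implicit in \cite{AK}, where it is inferred from \eqref{eq-tech} in the last step of the proof. It does follow from \eqref{eq-tech} for $\rho(\xi)=\xi^s$ with $0<s<1$, but not if, say, $\rho$ vanishes on $[0,K]$. Stating it loses nothing. Indeed, if \eqref{eq-tech} holds and $h_r\geq h_*>0$ along a sequence $r\to0$, then $\Re\rho(\lambda/h_r)\le r^2/(2Th_*)$ along this sequence. The right-hand side of \eqref{eq-b} is then unbounded, so \eqref{eq-b} fails for every set $\omega$ and every $c>0$.
\end{itemize}
\end{remark}

\begin{ex}
Take $\rho(\xi)=\xi^s$ with $0<s<1$. By Theorem~\ref{thm-suff}, a density $c_0\exp(-c_1r^{-\alpha s})$ at all small scales $r$ is sufficient for null-controllability. By Theorem~\ref{thm-nec}(a) with $r=LR^{s-1}$, a density $\exp(-Cr^{-s/(1-s)})$ is necessary, for some $C>0$. Part (b) gives only the exponent $2s/(1-s)$ found in \cite{AK}.
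\end{ex}

\section{Sufficient condition}

In this section we prove Theorem~\ref{thm-suff}. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and $\|\cdot\|_\omega$ for that of $L^2(\omega)$.

By duality \cite[Theorem 2.44]{Co}, the system \eqref{eq-gen} is null-controllable from $\omega$ in time $T$ if and only if there is $C_{\mathrm{obs}}>0$ such that
\begin{equation}\label{eq-obs}
\|g(T)\|^2\le C_{\mathrm{obs}}\int_0^T\|g(t)\|_\omega^2\diff t
\end{equation}
whenever $g(t)=\eu^{-t\overline\rho(|D_x|)}g_0$ with $g_0\in L^2(\R^n)$. The symbol is even in $\xi$, so the complex conjugate of this function is $\eu^{-t\rho(|D_x|)}\overline{g_0}$. It is therefore equivalent to require \eqref{eq-obs} for all functions
\[
g(t)=\eu^{-t\rho(|D_x|)}g_0,\qquad g_0\in L^2(\R^n),
\]
and we use this form in both sections. Theorem~\ref{thm-suff} follows from the next statement, which also recovers the cost estimate of \cite[Theorem 11]{AK}.

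\begin{theorem}\label{thm-obs}
Under the hypotheses of Theorem~\ref{thm-suff}, put $\beta=\alpha/(1-\alpha)$. There is $C>0$ such that \eqref{eq-obs} holds for every $T>0$ with $C_{\mathrm{obs}}=C\exp(CT^{-\beta})$.
\end{theorem}

Since $\omega$ is thick at all small scales, a spectral estimate is needed only when the scale times the bandwidth is at most $1$. This is below the threshold $\pi/2$ in Beurling's sampling theorem, and in that range no propagation of smallness is required. The following proof adapts to thick sets two ideas that Olevskii and Ulanovskii use for discrete sampling sets: looking near a maximum point \cite{OU1}, and passing from $L^\infty$ to $L^2$ with a sliding band-limited window (see \cite[Theorem 2.1]{OU2}).

\begin{prop}\label{prop-spec}
There is $C_n>0$, depending only on $n$, with the following property. If $\omega$ is $(\gamma,r)$-thick, $f\in L^2(\R^n)$ and $\widehat f$ is supported in $\{|\xi|\le1/r\}$, then
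\[
\gamma\|f\|^2\le C_n\|f\|_\omega^2.
\]
\end{prop}

\begin{proof}
After a dilation, $r=1$. Fix a Schwartz function $\phi$ with $\phi(0)=1$ and $\widehat\phi$ supported in $B(0,1/3)$. Given $y\in\R^n$, let $F(x)=f(x)\phi(x-y)$. Then $\widehat F$ is integrable and supported in $\{|\xi|\le\sigma\}$, where $\sigma=4/3$. So $F$ is smooth and tends to $0$ at infinity, and $|F|$ attains its maximum $M\geq|f(y)|$ at some point $x_0$.

For every unit vector $v$ we have Bernstein's inequality $|\partial_v^2F|\le\sigma^2M$. We recall its classical proof. On $[-\pi,\pi]$ one has $\theta^2=\sum_{k\in\Z}a_k\eu^{\iu k\theta}$, with $a_0=\pi^2/3$ and $a_k=2(-1)^k/k^2$ for $k\neq0$, so that $\sum|a_k|=\pi^2$. Put $\theta=\pi v\cdot\xi/\sigma$, multiply by $\widehat F(\xi)$ and invert the Fourier transform. This gives $-(\pi/\sigma)^2\partial_v^2F(x)=\sum_ka_kF(x+k\pi v/\sigma)$, and the inequality follows.

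Multiplying $F$ by a constant of modulus one, we may assume that $F(x_0)=M$. Then $\Re F$ is maximal at $x_0$, so its gradient vanishes there, and Taylor's formula gives
\[
\Re F\geq M-\tfrac12\sigma^2M=\tfrac19M\geq\tfrac19|f(y)|\quad\text{on }B(x_0,1).
\]
The set $\omega$ fills a proportion at least $\gamma$ of this ball. Hence
\[
\int_\omega|f(x)|^2|\phi(x-y)|^2\diff x\geq\frac{\gamma\Leb(B(0,1))}{81}\,|f(y)|^2.
\]
Integrating over $y\in\R^n$ proves the claim with $C_n=81\|\phi\|^2/\Leb(B(0,1))$.
\end{proof}

We now play this estimate against the decay of high frequencies, following the principle of Lebeau and Robbiano \cite{LR}. As in the direct versions of their method \cite{M,TT,NTTV}, we compare the solution at time $t$ with the solution at a fixed fraction of $t$. Integrating this comparison against a weight takes the place of iterating it.

\begin{proof}[Proof of Theorem~\ref{thm-obs}]
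Let $P_\mu$ be the orthogonal projection onto the frequencies $\xi$ with $\Re\rho(|\xi|)\le\mu$, and let $\mu_0=\Re\rho(1/r_0)$.

\step{1}{A stationary estimate}
Let $\mu\geq\mu_0$. The set $\{s\geq0:\Re\rho(s)\le\mu\}$ is compact and contains $1/r_0$. Let $R\geq1/r_0$ be its largest element. Functions in the range of $P_\mu$ have their frequencies in $\{|\xi|\le R\}$, and $\gamma_\rho(1/R)\geq c_0\eu^{-c_1\mu^\alpha}$. Proposition~\ref{prop-spec} with $r=1/R$ therefore gives, for all $f\in L^2(\R^n)$,
\[
c_0\eu^{-c_1\mu^\alpha}\|P_\mu f\|^2\le C_n\|P_\mu f\|_\omega^2\le2C_n\big(\|f\|_\omega^2+\|f-P_\mu f\|^2\big).
\]
With $A=1+2C_n/c_0$, Pythagoras' theorem yields
\begin{equation}\label{eq-stat}
\eu^{-c_1\mu^\alpha}\|f\|^2\le A\|f\|_\omega^2+A\|f-P_\mu f\|^2.
\end{equation}

\step{2}{Integration in time}
As $\alpha<1$, we can fix $b>\mu_0$ with $b\geq2^\beta c_1b^\alpha+\ln(4A)$. Put $w(t)=\exp(-c_1b^\alpha t^{-\beta})$. For $0<t\le1$, choose $\mu=bt^{-1-\beta}\geq\mu_0$. The identity $\alpha(1+\beta)=\beta$ and the choice of $b$ give
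\[
\eu^{-c_1\mu^\alpha}=w(t),\qquad A\eu^{-t\mu}\le\tfrac14w(t/2).
\]
By Plancherel's theorem, $\|g(t)-P_\mu g(t)\|^2\le\eu^{-t\mu}\|g(t/2)\|^2$. So \eqref{eq-stat} with $f=g(t)$ implies
\[
w(t)\|g(t)\|^2\le A\|g(t)\|_\omega^2+\tfrac14w(t/2)\|g(t/2)\|^2.
\]
Integrate over $(0,\tau)$, where $\tau=\min(T,1)$. The integral of the left-hand side is finite, and the integral of the last term is at most half of it. Since $w$ increases and $\|g(t)\|$ does not increase, we obtain
\[
\frac\tau2\,w(\tau/2)\|g(T)\|^2\le\int_0^\tau w(t)\|g(t)\|^2\diff t\le2A\int_0^T\|g(t)\|_\omega^2\diff t.
\]
This is \eqref{eq-obs}. The constant has the stated form because $1/\tau\le\exp(\tau^{-\beta}/\beta)$ and $\tau^{-\beta}\le1+T^{-\beta}$.
\end{proof}

\section{Necessary condition}

We turn to Theorem~\ref{thm-nec}. As in \cite{Ko,AK}, we test \eqref{eq-obs} on a high-frequency wave packet. The use of Harnack's inequality and the splitting of $\omega$ along a small ball also come from \cite{AK}. The simplification lies in the choice of the packet. Its Fourier profile is a polynomial on a ball, vanishing on the boundary to the order $N$ of the integrations by parts that we perform, so no asymptotic expansion or change of contour is needed. Letting a cutoff depend on the number of derivatives is a classical device going back to Ehrenpreis (see \cite[Section 8.4]{H}). Other concentrated band-limited functions, the prolate spheroidal ones, are used in \cite{L}.

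Assume (H1) and (H2), and fix $T,\epsilon>0$. Let $\mathbb B$ be the unit ball of $\R^n$ and $e_1=(1,0,\dots,0)$. We make the following choices.
\begin{enumerate}
\item Let $a=1/(K+2)$. For $R\geq2K$, the disc $D_R=\{\zeta\in\C:|\zeta-R|<aR\}$ lies in $\Cc$.
\item Let $\delta\in(0,a/5)$ be so small that $2T\frac{a+\delta}{a-\delta}\le2T+\epsilon$, and let $L=10\sqrt n\,\eu^{T+\epsilon}/\delta$.
\item Let $R\geq\max(2K,1)$ be large enough that $m=\Re\rho(R)\geq1$. Put $N=\lceil m\rceil$, so that $m\le N\le2m$.
\end{enumerate}
For $t\geq0$ and $\eta\in\mathbb B$, define
\[
G_t(\eta)=(1-|\eta|^2)^N\exp\big(-t\rho(R|e_1+\delta\eta|)\big),
\]
and let
\begin{equation}\label{eq-packet}
g(t,x)=\Big(\frac{\delta R}{2\pi}\Big)^{n/2}\int_{\mathbb B}G_t(\eta)\,\eu^{\iu Rx\cdot(e_1+\delta\eta)}\diff\eta.
\end{equation}
Then $g(t)=\eu^{-t\rho(|D_x|)}g(0)$, and $\|g(t)\|=\|G_t\|_{L^2(\mathbb B)}$ by Plancherel's theorem.

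\begin{prop}\label{prop-packet}
There is $C>0$, depending only on $n$, such that for all $t\geq0$,
\begin{gather}
\|g(T)\|^2\geq C^{-1}m^{-n/2}\eu^{-(2T+\epsilon)m},\label{eq-lower}\\
\sup_{x\in\R^n}|g(t,x)|^2\le CR^n,\qquad
\int_{|x|\geq Lm/R}|g(t,x)|^2\diff x\le C\eu^{-2(T+\epsilon)m}.\label{eq-upper}
\end{gather}
\end{prop}

\begin{proof}
For $\eta\in\mathbb B$, the number $R|e_1+\delta\eta|$ is within $\delta R$ of $R$, so it lies in $D_R$. By (H1) we get $|G_t|\le1$, which gives the first bound in \eqref{eq-upper}.

\step{1}{Lower bound}
The function $\Re\rho$ is harmonic and non-negative on $D_R$. Harnack's inequality states that $\Re\rho(\zeta)\le\frac{a+\delta}{a-\delta}\,m$ for $|\zeta-R|\le\delta R$. By the choice of $\delta$,
\[
|G_T(\eta)|^2\geq(1-|\eta|^2)^{2N}\eu^{-(2T+\epsilon)m}.
\]
On the ball $|\eta|^2\le1/(8m)$ we have $(1-|\eta|^2)^{2N}\geq1-2N|\eta|^2\geq1/2$. Integrating over this ball gives \eqref{eq-lower}.

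\step{2}{Derivatives of the profile}
For $z\in\C^n$ with $|z|\le2$, put $q(z)=2\delta z_1+\delta^2\sum_jz_j^2$. Then $|q(z)|\le5\delta<a$. The principal square root satisfies $|\sqrt{1+q}-1|=|q|/|\sqrt{1+q}+1|\le|q|$, so $R\sqrt{1+q(z)}\in D_R$. Consequently
\[
z\longmapsto\Big(1-\sum_jz_j^2\Big)^N\exp\Big(-t\rho\big(R\sqrt{1+q(z)}\big)\Big)
\]
is a holomorphic extension of $G_t$ to $\{|z|<2\}$, of modulus at most $5^N$. Cauchy's inequalities on discs of radius $1$ give
\begin{equation}\label{eq-cauchy}
|\partial_j^NG_t|\le N!\,5^N\le(10m)^N\quad\text{on }\mathbb B,\qquad1\le j\le n.
\end{equation}

\step{3}{Decay away from the origin}
Integrate by parts $N$ times with respect to $\eta_j$ in \eqref{eq-packet}. There are no boundary terms, because $G_t$ vanishes to order $N$ on $\partial\mathbb B$. So $(-\iu\delta Rx_j)^Ng(t,x)$ is given by \eqref{eq-packet} with $\partial_j^NG_t$ in place of $G_t$. By Plancherel's theorem and \eqref{eq-cauchy},
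\[
\int_{\R^n}\Big(\frac{\delta R|x_j|}{10m}\Big)^{2N}|g(t,x)|^2\diff x\le\Leb(\mathbb B).
\]
If $|x|\geq Lm/R$, then some $j$ satisfies $|x_j|\geq Lm/(R\sqrt n)$, that is, $\delta R|x_j|/(10m)\geq\eu^{T+\epsilon}$. Summing over $j$ and using $N\geq m$ gives the second bound in \eqref{eq-upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nec}]
(a) All translates of $\omega$ satisfy \eqref{eq-obs} with the same constant $C_{\mathrm{obs}}$. It is thus enough to treat $x=0$, with an $R_0$ that depends on $\omega$ only through $C_{\mathrm{obs}}$. Apply \eqref{eq-obs} to the packet \eqref{eq-packet}, and split $\omega$ into its parts inside and outside $B(0,Lm/R)$. Proposition~\ref{prop-packet} gives
\[
m^{-n/2}\eu^{-(2T+\epsilon)m}\le C^2TC_{\mathrm{obs}}\Big(R^n\Leb\big(\omega\cap B(0,Lm/R)\big)+\eu^{-2(T+\epsilon)m}\Big).
\]
If \eqref{eq-a} fails, it follows that
\[
\eu^{\epsilon m}\le2C^2TC_{\mathrm{obs}}\,m^{n/2}R^n.
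\]
By (H2), $m/\ln R\to+\infty$, so this is impossible for $R$ beyond some $R_0$.

\medskip
(b) Put $R=\lambda/h_r$, which tends to $+\infty$ as $r\to0$. By \eqref{eq-tech}, for small $r$,
\[
\frac{L\Re\rho(R)}R\le\frac{Lr^2}{\lambda(2T+\epsilon)}\le r.
\]
So $B(x,r)$ contains the ball in \eqref{eq-a}. Dividing by $\Leb(B(x,r))=r^n/c$ gives \eqref{eq-b}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} P. Alphonse and A. Koenig, \emph{Null-controllability for weakly dissipative heat-like equations}, Evol. Equ. Control Theory \textbf{13} (2024), no. 3, 973--988; arXiv:2212.14586 and arXiv:2309.07533. Theorem numbers refer to the latter preprint.

\bibitem{BPS} K. Beauchard and K. Pravda-Starov, \emph{Null-controllability of hypoelliptic quadratic differential equations}, J. \'Ec. polytech. Math. \textbf{5} (2018), 1--43.

\bibitem{Co} J.-M. Coron, \emph{Control and nonlinearity}, Math. Surveys Monogr. 136, American Mathematical Society, 2007.

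\bibitem{EV} M. Egidi and I. Veseli\'c, \emph{Sharp geometric condition for null-controllability of the heat equation on $\R^d$ and consistent estimates on the control cost}, Arch. Math. \textbf{111} (2018), 85--99.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Ko} A. Koenig, \emph{Lack of null-controllability for the fractional heat equation and related equations}, SIAM J. Control Optim. \textbf{58} (2020), 3130--3160.

\bibitem{Kov} O. Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3037--3047.

\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations \textbf{20} (1995), 335--356.

\bibitem{L} P. Lissy, \emph{A non-controllability result for the half-heat equation on the whole line based on the prolate spheroidal wave functions and its application to the Grushin equation}, preprint.

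\bibitem{M} L. Miller, \emph{A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups}, Discrete Contin. Dyn. Syst. Ser. B \textbf{14} (2010), 1465--1485.

\bibitem{NTTV} I. Naki\'c, M. T\"aufer, M. Tautenhahn and I. Veseli\'c, \emph{Sharp estimates and homogenization of the control cost of the heat equation on large domains}, ESAIM Control Optim. Calc. Var. \textbf{26} (2020), Paper No. 54.

\bibitem{OU1} A. Olevskii and A. Ulanovskii, \emph{On Beurling's sampling theorem in $\R^n$}, arXiv:1106.0576.

\bibitem{OU2} A. Olevskii and A. Ulanovskii, \emph{On multi-dimensional sampling and interpolation}, Anal. Math. Phys. \textbf{2} (2012), 149--170.

\bibitem{TT} G. Tenenbaum and M. Tucsnak, \emph{On the null-controllability of diffusion equations}, ESAIM Control Optim. Calc. Var. \textbf{17} (2011), 1088--1100.

\bibitem{WWZZ} G. Wang, M. Wang, C. Zhang and Y. Zhang, \emph{Observable set, observability, interpolation inequality and spectral inequality for the heat equation in $\R^n$}, J. Math. Pures Appl. \textbf{126} (2019), 144--194.

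\end{thebibliography}

\end{document}
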